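\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Et{\widetilde{\mathbb{E}}}
\def\Ot{\widetilde{O}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\def\ph{\varphi}

\begin{document}

\title[Convergence to traveling fronts for boundary reactions]
{Convergence to traveling fronts in a half-space\\ for boundary reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of the heat equation in the half-space $\R^{n+1}_+$ with a Neumann boundary reaction of positively-balanced bistable, combustion, or monostable type. No nondegeneracy or KPP condition is assumed. Every invading solution with compactly supported datum converges, uniformly in the whole half-space, to the slowest traveling front, placed in the direction $\omega$ at the distance $ct-\frac{n-1+d}{c}\log t+s_\infty(\omega)$. Here $s_\infty$ is Lipschitz, and $d$ is $0$, $1$, or $3$ according to the tail of the front. All three values occur. In contrast with interior reactions, bistable fronts are unstable under small uniform perturbations. The proofs rest on a Volterra equation for the boundary trace.
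\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of the solutions of
\begin{equation}\label{parabolic}
\begin{cases}
v_t-\Delta v=0&\text{in }\R^{n+1}_+=\{(x,y):x>0,\ y\in\R^n\},\\
-v_x=f(v)&\text{on }\{x=0\},
\end{cases}
\end{equation}
where $n\ge1$. Unless otherwise stated, the initial datum $v_0$ is measurable, has compact support, and takes values in $[0,1]$. We say that $v$ \emph{invades} if $v(0,\cdot,t)\to1$ locally uniformly as $t\to\infty$.

A \emph{front} is a pair $(c,U)$, with $0<U<1$ and $U_z<0$, which solves
\begin{equation}\label{problem}
\begin{cases}
U_{xx}+U_{zz}+cU_z=0\quad\text{for }x>0,\ z\in\R,\\
-U_x=f(U)\quad\text{for }x=0,\\
U(0,-\infty)=1,\quad U(0,+\infty)=0.
\end{cases}
\end{equation}
We write $\ph=U(0,\cdot)$. Cabr\'e, C\'onsul, and Mand\'e \cite{CCM} studied \eqref{problem} as a first step towards describing the propagation in \eqref{parabolic} from a given initial condition. They proved existence and uniqueness of the front for the first two classes below. Combustion fronts were also constructed by Caffarelli, Mellet, and Sire \cite{CMS}. Here we solve the propagation problem itself, in every dimension and for all three classes.

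\begin{defi}\label{types}
Let $f\in C^{1,\gamma}([0,1])$, $\gamma\in(0,1)$, satisfy $f(0)=f(1)=0$. We call $f$

{\rm(a)} positively-balanced bistable if $f'\le0$ near $0$ and near $1$, $f$ has exactly one zero in $(0,1)$, and $\int_0^1f>0$;

{\rm(b)} of combustion type if $f'\le0$ near $1$ and, for some $\alpha\in(0,1)$, $f=0$ in $[0,\alpha]$ and $f>0$ in $(\alpha,1)$;

{\rm(c)} monostable if $f>0$ in $(0,1)$.
\end{defi}

The front selected by the dynamics is recognized by its tail.

\begin{defi}\label{steep}
A front with $c>0$ is steep, of index $d$, if for some $\sigma>0$, $A>0$, and $A'\in\R$ one of the following holds as $z\to+\infty$:
\begin{align*}
d=0:&\quad c>2f'(0)\ \text{ and }\ e^{cz/2}\ph(z)=O(e^{-\sigma z});\\
d=1:&\quad c=2f'(0)\ \text{ and }\ e^{cz/2}\ph(z)=A+O(e^{-\sigma z});\\
d=3:&\quad c=2f'(0)\ \text{ and }\ e^{cz/2}\ph(z)=Az+A'+O(e^{-\sigma z}).
\end{align*}
\end{defi}

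For interior reactions these three regimes are called pushed, pushmi-pullyu, and pulled. Our main result is the following.

\begin{theo}\label{Main}
Let $n\ge1$ and let $f$ be of any of the types in Definition~{\rm\ref{types}}.

{\rm(i)} There is a steep front $(c,U)$. It is unique up to translations, and no front has smaller speed. Its index is $d=0$ if $f'(0)\le0$, and it is $d=3$ if $0<f(s)\le f'(0)s$ in $(0,1)$. There are monostable nonlinearities with $d=1$.

{\rm(ii)} For every invading solution of \eqref{parabolic} there is a Lipschitz function $s_\infty$ on $S^{n-1}$ such that
\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{x\ge0,\ y\ne0}\Big|v(x,y,t)-U\Big(x,|y|-ct+\frac{n-1+d}{c}\log t-s_\infty\Big(\frac y{|y|}\Big)\Big)\Big|=0 .
\end{equation}

{\rm(iii)} If $\theta\in(0,1)$ and $f>0$ in $[\theta,1)$, there is $L$ such that $v$ invades whenever $v_0\ge\theta$ in the half-ball $B_L^+$. If $f$ is monostable and $f'(0)>0$, every nonzero solution invades.
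\end{theo}

The proof of (ii) applies to any $f\in C^{1,\gamma}$ with $f(0)=f(1)=0$ and $f'(1)\le0$ that has a steep front. The convergence \eqref{main} includes the wake of the front, whose thickness in $x$ grows like $\sqrt t$.

The bulk has no restoring force, and therefore the hypothesis on the support cannot be replaced by smallness at infinity.

\begin{propo}\label{unstable}
Let $n=1$, let $(c,U)$ be a front with $c>0$, and extend $f$ affinely to $\R$. There is $b>0$ such that, for every $\theta>0$, the solution with datum $U+\theta$ at $t=0$ satisfies
$$v(0,y,t)\ge\ph\big(y-ct-b\theta(\sqrt{1+t}-1)\big).$$
\end{propo}

For nondegenerate bistable interior reactions, a small perturbation of this kind only produces a bounded shift \cite{FM}.

To our knowledge, convergence to a front had not been established for \eqref{parabolic}, even in the half-plane. The works of Heinze, Kyed, and Landes on boundary reactions, described in \cite{CCM}, concern cylinders.

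For the interior equation $u_t=\Delta u+f(u)$, the counterpart of Theorem~\ref{Main} is spread over many papers. Aronson and Weinberger \cite{AW} found the spreading speed. On the line, convergence is due to Fife and McLeod \cite{FM} for bistable fronts, to Rothe \cite{Ro} for pushed fronts, and, with the precise position, to Bramson \cite{Br} in the KPP case. Pulled fronts beyond that case are treated in \cite{AS,Gi}. The delay for $d=1$ was predicted in \cite{EvS} and studied rigorously on the line by Giletti \cite{Gi} and by An, Henderson, and Ryzhik \cite{AHR}. In higher dimensions, see Uchiyama \cite{U} and Roquejoffre and Roussier-Michon \cite{RR} for bistable reactions, and G\"artner \cite{Ga} and Roquejoffre, Rossi, and Roussier-Michon \cite{RRR} for KPP reactions. The form of \eqref{main} is that of \cite{RR,RRR}. For $d=1$ and $n\ge2$ we know of no published counterpart, even for the interior equation.

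Problem \eqref{parabolic} has no phase plane and no zero number. In addition, by \cite{CCM}, its fronts approach the state $1$ no faster than $|z|^{-1/2}$. We work with a Volterra equation for the trace, of the kind used by Diekmann \cite{D} for epidemics. For such an equation on the line, with a KPP nonlinearity and a compactly supported kernel, Faye, Roquejoffre, and Zhang \cite{FRZ} recently located the front up to $O(1)$. Our kernel has infinite mean in time, but it acquires exponential moments after a change of weight.

We use three known ideas: barriers with a drifting shift \cite{FM}, reflections \cite{J,RRR}, and the diffusive scale ahead of a pulled front \cite{NRR}. The main new tool is Proposition~\ref{bar13}. For $d=1,3$, it turns every positive, rapidly decaying radial solution of the Fokker--Planck equation in $\R^d$ into an upper and a lower barrier with the same limit. It uses no sign of $f(s)-f'(0)s$. The errors near the front are absorbed by an explicit corrector, which exploits the nonlocality of the trace equation.

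Section~\ref{trace} derives the trace equation, and section~\ref{fronts} constructs steep fronts. The barriers are built in section~\ref{barriers}. Section~\ref{conv} proves convergence on the boundary. Section~\ref{final} completes the proofs.

\section{The equation for the trace}\label{trace}

We assume, as we may, that $\gamma\le1/2$. We extend $f$ affinely to a $C^{1,\gamma}$ function on $\R$, fix $M>\sup|f'|$, and set
$$F(s)=s+f(s)/M,\qquad\text{so that}\qquad 0<\inf F'\le\sup F'<2 .$$
Let $v$ start at time $t_0$, and let $v_0$ vanish for $|y|>r_0$. Put $u=v(0,\cdot,\cdot)$ for $t>t_0$ and $u=0$ for $t\le t_0$. Since the Neumann data are bounded, $u$ is uniformly continuous for $t\ge t_0+1$.

\subsection{Representation formulas}
The heat kernel of the half-line with the condition $-w_x+aw=0$, $a\in\R$, with pole $x$ and evaluated at the origin, is
$$G_a(x,s)=\frac{e^{-x^2/4s}}{\sqrt{\pi s}}-a\,e^{ax+a^2s}\operatorname{erfc}\Big(\frac x{2\sqrt s}+a\sqrt s\Big).$$
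Its Laplace transform in $s$ is $e^{-x\sqrt\lambda}/(a+\sqrt\lambda)$. By Duhamel's formula, for every $a$,
\begin{equation}\label{duhamel}
\begin{split}
u(\cdot,t)={}&\int_0^\infty G_a(x,t-t_0)\,e^{(t-t_0)\Delta_y}v_0(x,\cdot)\,dx\\
&+\int_0^\infty G_a(0,s)\,e^{s\Delta_y}\{f(u)+au\}(\cdot,t-s)\,ds .
\end{split}
\end{equation}

It is convenient to write integrals as expectations. Let $\tau_x$ have density $h_x(s)=x(4\pi s^3)^{-1/2}e^{-x^2/4s}$ on $(0,\infty)$, and let $\tau$ have density
$$k_M(s)=MG_M(0,s)=\int_0^\infty Me^{-Mx}h_x(s)\,dx .$$
This density is comparable to $\min(s^{-1/2},s^{-3/2})$. Let $W$ be an independent Brownian motion in $\R^n$ with generator $\Delta_y$. Set
$$B=W_\tau,\qquad \hat w=w(y+B,t-\tau),\qquad \K w(y,t)=\E\hat w .$$
With $a=M$, \eqref{duhamel} reads, for $t>t_0$ and all $\lambda\ge0$,
\begin{equation}\label{volterra}
u=\K F(u)+u^0,\qquad 0\le u^0\le e^{(t-t_0)\Delta_y}1_{\{|y|\le r_0\}}\le e^{\lambda r_0+\lambda^2(t-t_0)-\lambda|y|}.
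\end{equation}
The solution of the Dirichlet problem gives
\begin{equation}\label{bulk}
v(x,y,t)=\E\,u(y+W_{\tau_x},t-\tau_x)+O\big((t-t_0)^{-(n+1)/2}\big).
\end{equation}
Apply the same formulas to a traveling front and let $t_0\to-\infty$. For any unit vector $\omega$, and with $Z=B\cdot\omega+c\tau$, we obtain
\begin{equation}\label{fronteq}
\ph(z)=\E F(\ph(z+Z)),\qquad U(x,z)=\E\,\ph(z+W_{\tau_x}\cdot\omega+c\tau_x).
\end{equation}
These identities hold for every $M>0$. Note that
\begin{equation}\label{laplace}
\E e^{-\lambda Z}=\frac M{M+\sqrt{\lambda(c-\lambda)}}\qquad\text{for }0\le\lambda\le c.
\end{equation}
When $c=2$, the formula $\Et[\,\cdot\,]=\frac{M+1}M\E[e^{-Z}\,\cdot\,]$ defines a probability. Under it, $\tau$ has density proportional to $e^{-s}k_M(s)$. Given $\tau$, the vector $(Z,B^\perp)$ is then a centered Gaussian with covariance $2\tau I$, where $B^\perp=B-(B\cdot\omega)\omega$.

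Bounded weak solutions of the first two equations in \eqref{problem} are uniformly $C^{2,\gamma}$ up to the boundary \cite[section 4]{CCM}. Thus $U$ and $-U_z$ are positive solutions of linear Robin problems whose coefficients, $f(\ph)/\ph$ and $f'(\ph)$, are bounded in $C^\gamma$. The Harnack inequality and the Schauder estimates for such problems give
\begin{equation}\label{harnack}
|\ph'|+|\ph''|\le C\ph .
\end{equation}
In particular $\ph'(\pm\infty)=0$.

Finally, $v(2x/c,2y/c,4t/c^2)$ solves \eqref{parabolic} with nonlinearity $2f/c$. This allows us to normalize a positive speed to $c=2$.

\subsection{Reflections}
\begin{lem}\label{reflection}
The function $u(r\omega,t)$ is nonincreasing in $r\ge r_0$. Moreover, for $r\ge2r_0$ and $\omega,\omega'\in S^{n-1}$,
\begin{equation}\label{angle}
u\big((r+2r_0|\omega-\omega'|)\omega',t\big)\le u(r\omega,t).
\end{equation}
\end{lem}

\begin{proof}
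Suppose that $|y'|^2-|y|^2\ge2r_0|y'-y|>0$. Then $v_0$ vanishes on the side of the bisector of $y$ and $y'$ that contains $y'$. Comparing $v$ with its reflection on that side gives $u(y',t)\le u(y,t)$. The first claim follows. For the second, let $r'=r+2r_0|\omega-\omega'|$. Then
$$r'^2-r^2\ge2r(r'-r)\ge2r_0\{r'-r+r|\omega-\omega'|\}\ge2r_0|r'\omega'-r\omega| .\qedhere$$
\end{proof}

\section{Steep fronts}\label{fronts}

We use the following part of \cite[Theorem 1.2 and Lemma 2.1]{CCM}. Every $f$ of type (a) or (b) has a front with $c>0$ and $\int e^{cz}\ph^2dz<\infty$, and $c$ is nondecreasing with respect to $f$. Since $\ph$ is monotone, $e^{cz/2}\ph$ is bounded for these fronts.

\begin{lem}\label{tail}
Let $(c,U)$ be a front with $c>0$ and $e^{cz/2}\ph$ bounded, and let $M>0$ be such that $F\le1$ in $[0,1]$. Then $c\le2\sup_{(0,1)}f(s)/s$.

If, in addition, $f(\ph)\le a\ph$ in $[z_1,\infty)$, $\lambda\in(c/2,c)$, and $0\le a<\sqrt{\lambda(c-\lambda)}$, then
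$$\ph(z)\le\frac M{\sqrt{\lambda(c-\lambda)}-a}\,e^{-\lambda(z-z_1)} .$$
\end{lem}

\begin{proof}
Multiply the first equation in \eqref{fronteq} by $e^{cz/2}$ and take the supremum. By \eqref{laplace} we get $M+c/2\le M+\sup f(s)/s$.

For the second claim, insert $F(\ph)\le(1+a/M)\ph+e^{-\lambda(z-z_1)}$ in \eqref{fronteq} and iterate. After $i$ steps the term containing $\ph$ is at most $Ce^{-cz/2}(\frac{M+a}{M+c/2})^i$, which tends to $0$. The other terms form a geometric series with the stated sum.
\end{proof}

\begin{propo}\label{exist}
Every $f$ as in Definition~{\rm\ref{types}} has a steep front. If $0<f(s)\le f'(0)s$ in $(0,1)$, this front has index $3$.
\end{propo}

\begin{proof}
For types (a) and (b) we have $f\le0$ near $0$, and Lemma~\ref{tail} applies with $a=0$.

Let $f$ be monostable. As in \cite{BN}, take combustion nonlinearities $f_k$ increasing uniformly to $f$. They are obtained by cutting $f$ off near $0$ and, near $1$, interpolating with a positive nonincreasing $C^2$ minorant of $f$. Normalize their fronts by $\ph_k(0)=1/2$. The constant $M$ chosen for $f$ serves in Lemma~\ref{tail} for all $f_k$. Hence $c_k$ increases to some $c\in(0,2\sup f(s)/s]$.

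The Neumann data are uniformly bounded. Thus a subsequence of $U_k$ converges locally uniformly to a solution $U$ of the first two equations in \eqref{problem}, nonincreasing in $z$. By \eqref{fronteq}, $\ph(\pm\infty)$ are zeros of $f$, and so they are $0$ and $1$. By the strong maximum principle, $(c,U)$ is a front.

Suppose that $c>2f'(0)$. Choose $a$ and $\lambda\in(c/2,c)$ with $f'(0)<a<\sqrt{\lambda(c-\lambda)}$. Choose $z_1$ such that $f(s)\le as$ for $0\le s\le2\ph(z_1)$. Lemma~\ref{tail} applies to $\ph_k$ for large $k$, and in the limit we get $d=0$.

Suppose now that $c\le2f'(0)$. Normalize $c=2$ and set $\Phi=e^z\ph$. By \eqref{harnack}, for any $z_k\to+\infty$ a subsequence of $\Phi(\cdot+z_k)/\Phi(z_k)$ converges locally uniformly to some $\psi>0$. By \eqref{fronteq} and Fatou's lemma,
$$\psi(z)\ge\frac{M+f'(0)}{M+1}\,\Et\,\psi(z+Z).$$
Under $\Et$, the step $Z$ has mean zero and a positive density. The corresponding random walk is recurrent, so its nonnegative continuous superharmonic functions are constant. Therefore $\psi\equiv1$ and $f'(0)=1$. It follows that $\log\Phi(z)=o(z)$ as $z\to+\infty$, and that
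$$h:=e^z(f(\ph)-\ph)=O(e^{-\gamma|z|/2})\quad\text{in }\R .$$
As in \cite{DK}, take two-sided Laplace transforms $h^\sharp(\lambda)=\int e^{-\lambda z}h\,dz$ in \eqref{fronteq}. For $0<\lambda<\gamma/2$ we find
$$\Phi^\sharp=\frac{h^\sharp}{\sqrt{1-\lambda^2}-1}=-\frac{2h^\sharp}{\lambda^2}+\frac{h^\sharp}{1+\sqrt{1-\lambda^2}} .$$
By \eqref{laplace} with $M=1$, the factor $(1+\sqrt{1-\lambda^2})^{-1}$ is the transform of a kernel $J\ge0$ with $\int e^{|z|}J<\infty$. Consequently,
$$\Phi(z)=-2\int_{-\infty}^z(z-s)h(s)\,ds+J*h(z)=A_1z+A_0+O(e^{-\gamma z/2}),$$
where $A_1=-2\int h$. Since $\Phi>0$ and $\log\Phi=o(z)$, either $A_1>0$ or $A_1=0<A_0$. Thus $d=3$ or $d=1$.

If $f(s)\le f'(0)s$, then $c\le2f'(0)$, $h\le0$, and $h\not\equiv0$. Hence $d=3$.
\end{proof}

The next example uses the device by which explicit bistable fronts are built in \cite[section 6]{CCM}.

\begin{propo}\label{example}
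Some monostable $f\in C^{1,1}([0,1])$ has a steep front of index $1$.
\end{propo}

\begin{proof}
The Poisson kernel of $\Delta+2\partial_z$ in the half-plane is $e^{-z}Q_x(z)$. Here $Q_x(z)=xK_1(r)/(\pi r)$, $r=\sqrt{x^2+z^2}$, and $K_1$ is the modified Bessel function. We have $\int Q_x\,dz=e^{-x}$. Let $w$ be the Poisson extension of $\min(1,e^{-z})$ and put $U(x,z)=w(x+1,z)$.

The datum is a supersolution, so it lies above $w$. The semigroup property and the strong maximum principle then give $w_x<0$. Thus $f(\ph):=-U_x(0,\cdot)$ defines a function that is positive in $(0,1)$ and vanishes at the endpoints. Differentiating,
$$-\ph'(z)=e^{-z}\int_{-\infty}^zQ_1,\qquad f'(\ph(z))=\frac{\int_{-\infty}^zp\,Q_1}{\int_{-\infty}^zQ_1},$$
where $p=-\partial_x\log Q_x|_{x=1}=-1+r^{-2}-K_1'(r)/(rK_1(r))$. The function $p$ is bounded and $p'=O(z^{-2})$, while $Q_1$ is comparable to $|z|^{-3/2}e^{-|z|}$ at infinity.

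Hence the derivative of $f'(\ph(z))$ is $O(z^{-2})$ at $-\infty$ and $O(e^{-z})$ at $+\infty$. At these ends $|\ph'|$ is comparable to $|z|^{-3/2}$ and $e^{-z}$, respectively. So $f''$ is bounded. Finally, $f'(0)=1$ and $e^z\ph=e^{-1}+O(e^{-z})$.
\end{proof}

\section{Barriers}\label{barriers}

In this section and the next, $f'(1)\le0$ and $(2,U)$ is a steep front.

If $d=0$, we fix $\sigma\in(0,1/4]$ with $f'(0)<\sqrt{1-\sigma^2}$ and $\ph\le Ce^{-(1+2\sigma)z}$. If $d=1,3$, we put $j=(d-1)/2$ and translate $U$ so that
\begin{equation}\label{Phi}
\Phi(z):=e^z\ph(z)=Az^j+O(e^{-\sigma z})\quad\text{as }z\to+\infty .
\end{equation}
The linearization of \eqref{fronteq} is
$$\LL w(z)=w(z)-\E\big[(F'(\ph)w)(z+Z)\big].$$

\subsection{The moving frame}
For $t\ge1$ we use the coordinates
$$y=r\omega,\qquad z=r-R(t),\qquad R(t)=2t-\kappa\log t,\qquad\kappa=\frac{n-1+d}2 .$$
The coordinates of $(y+B,t-\tau)$ are $\hat z,\hat\omega,\hat t$. When $\hat t\ge1$,
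\begin{equation}\label{crude}
z+Z-\kappa\log(1+\tau)\le\hat z\le z+|B|+2\tau .
\end{equation}
Let $N=n+5$ and define the decreasing weight
$$\rho(z)=\begin{cases}e^{-z/2}&\text{if }z\le0,\\ e^{-(1+\sigma)z}&\text{if }z\ge0,\ d=0,\\ e^{-z}(1+z)^{j-N}&\text{if }z\ge0,\ d=1,3.\end{cases}$$
It satisfies
\begin{equation}\label{ratio}
\rho(z+s)\le C\rho(z)\,(e^{-s/2}+e^{-3s/2})\qquad\text{for all }z,s\in\R .
\end{equation}
For $\lambda\in[1/2,3/2]$ we have $\E[e^{-\lambda Z}\,|\,\tau]\le e^{-3\tau/4}$. Since $B$ is Gaussian given $\tau$, there is $\eps_0>0$ such that
\begin{equation}\label{moment}
\E\big[(e^{-Z/2}+e^{-3Z/2})\,e^{2\eps_0(\tau+|B|)}\big]<\infty .
\end{equation}
Together with \eqref{crude} and \eqref{ratio}, this gives
\begin{equation}\label{memory}
\E\big[\rho(\hat z)\,e^{\eps_0(\tau+|B|)};\ \hat t\ge1\big]\le C\rho(z).
\end{equation}

We call $w(y,t)$ \emph{tempered} if it vanishes for $t<1$ and $|w|\le Ct^C\rho(z)$. We call it \emph{negligible} if it is $O(t^{-k}\rho(z))$ for every $k$. Let
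$$\ell=\log^2t,\qquad\G=\{\tau\le\ell,\ |B\cdot\omega|\le\ell,\ |B^\perp|\le\ell\}.$$
By \eqref{memory}, the complement of $\G$ gives a negligible contribution to $\K F(w)$ if $w$ is tempered. By \eqref{moment}, the same holds for $\E\,w(z+Z)$ if $|w|$ has a majorant that satisfies \eqref{ratio} and is at most $Ct^C\rho$ at the point $z$. We use these two facts to insert or remove the restriction to $\G$.

We write $\Ot$ for a bound that holds up to a power of $\log t$. For $r\ge t$, on $\G$,
\begin{equation}\label{expand}
\begin{gathered}
\hat z=z+Z+D,\qquad D=\frac{|B^\perp|^2}{2r}-\frac{\kappa\tau}t+\Ot(t^{-2}),\\
\hat\omega=\omega+\frac{B^\perp}r+\Ot(t^{-2}).
\end{gathered}
\end{equation}
Average over $B^\perp$, with $\tau$ and $Z$ fixed. Up to $\Ot(t^{-2})$, this replaces $B^\perp/r$ by $0$, and $D$ by
\begin{equation}\label{mean}
-\frac\tau t\Big(\frac d2+\beta\Big),\qquad\text{where }\ \beta=(n-1)\frac{r-2t}{2r}=\Ot\Big(\frac{1+|z|}t\Big).
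\end{equation}

\subsection{A comparison principle}
Our barriers involve a bounded shift $\xi(\omega,t)$, an amplitude $q(t)\ge t^{-2}$, and a constant $\delta\in(0,1)$. We set
$$\zeta=z-\xi,\qquad\zeta_*(t)=2\log(q(t)/\delta),$$
so that $qe^{-\zeta/2}\le\delta$ exactly when $\zeta\ge\zeta_*$. For large $t$, the inequality $\zeta\ge\zeta_*$ implies $r\ge t$.

\begin{defi}\label{defbar}
Let $V^\pm$ vanish for $t<1$ and be bounded on bounded time intervals. It is an upper $(+)$ or lower $(-)$ barrier after time $T'$, with gain $g\ge0$, if for $t>T'$:

{\rm(B1)} $\pm(V^\pm-\K F(V^\pm))\ge g$ where $\zeta\ge\zeta_*$;

{\rm(B2)} $V^\pm=\ph(\zeta)\pm qe^{-\zeta/2}$ where $\zeta\le\zeta_*$;

{\rm(B3)} $\ph\ge1-\delta$ and $|\ph'|\le\delta/2$ in $(-\infty,\zeta_*]$, and $qe^{-\zeta/2}\ge1$ for $|y|\le r_0$.
\end{defi}

Condition (B3) holds as soon as $q$ is small, depending on $\delta$, and $T'$ is large. No inequality is required far behind the front. This is how we avoid the slow convergence of $\ph$ to $1$.

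\begin{lem}\label{compare}
Let $0\le w\le1$ satisfy $w=\K F(w)+w^0$ for $t>T'$, with $w^0\ge0$.

{\rm(a)} If $w^0+2\K[(w-V^+)_+1_{\{t\le T'\}}]\le g$ for $t>T'$, then $w\le V^+$ for $t>T'$.

{\rm(b)} If $w$ is nonincreasing in $r\ge r_0$ and $2\K[(V^--w)_+1_{\{t\le T'\}}]\le g$ for $t>T'$, then $V^-\le w$ for $t>T'$.
\end{lem}

\begin{proof}
Fix $h>0$ with $\PP(\tau\le h)\le1/4$. Assume the conclusion for $T'<t\le t_*$, where $t_*\ge T'$. Let $e_*$ be the supremum of $(w-V^+)_+$, or of $(V^--w)_+$, over $t_*<t\le t_*+h$. In this time interval, (B1) and $0<F'<2$ bound the difference by $e_*/2$ wherever $\zeta\ge\zeta_*$.

Where $\zeta\le\zeta_*$ we have $V^+\ge1$. There $V^-$ is nondecreasing in $r$, and it is nonpositive for $r\le r_0$. Hence $(V^--w)_+$ is at most its value at the point of the same ray where $\zeta=\zeta_*$. In both cases $e_*\le e_*/2$, and we conclude by induction.
\end{proof}

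\subsection{Index $0$}
Given a smooth function $S$ on $S^{n-1}$, $T\ge1$, and $\eps\ge0$, define for $t\ge1$
\begin{equation}\label{V0}
\begin{gathered}
q(t)=t^{-1-\gamma/2}+\eps e^{-\nu|t-T|},\qquad\xi=S(\omega)\mp K\int_t^\infty q,\\
V^\pm=\ph(\zeta)\pm q\,\rho(\zeta).
\end{gathered}
\end{equation}

\begin{propo}\label{bar0}
Let $d=0$. There are positive constants $K,\mu,\delta,\eps_1$, and $\nu\le\eps_0/4$, depending only on $n$ and the front, with the following property. For $\eps\le\eps_1$, the functions \eqref{V0} are barriers with gain $\mu q\rho(\zeta)$, after a time that depends on $S$ and $r_0$ but not on $T$ or $\eps$.
\end{propo}

\begin{proof}
By \eqref{laplace} and dominated convergence, the limits of $\LL\rho/\rho$ at $-\infty$ and $+\infty$ are
$$1-\frac{M+f'(1)}{M+\sqrt{3}/2}>0\qquad\text{and}\qquad1-\frac{M+f'(0)}{M+\sqrt{1-\sigma^2}}>0 .$$
The function $\Gamma(z)=\E[\tau\,(F'(\ph)|\ph'|)(z+Z)]$ is positive and continuous. We can therefore fix $K$ and $\mu$ such that $\LL\rho+K\Gamma\ge2\mu\rho$ in $\R$.

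Let $t$ be large and $\zeta\ge\zeta_*$. Constants in $\Ot$ may depend on $S$, while those in $O$ depend only on $n$ and the front. We have $|q'|\le\nu q$ in $[t-\ell,t]$. Hence, on $\G$,
$$\hat q=q\,(1+O(\nu\tau e^{\nu\tau})),\qquad I:=\int_{\hat t}^tq=\tau q\,(1+O(\nu\tau e^{\nu\tau})).$$
Also $KI\le1$ if $\eps_1\le\nu/(4K)$. By \eqref{expand},
$$\hat\zeta=\zeta+Z+D_1\pm KI,\qquad D_1=D+S(\omega)-S(\hat\omega)=\Ot(1/t).$$
By \eqref{mean}, the average of $D_1$ over $B^\perp$ is $\Ot((1+|z|)t^{-2})$.

Evaluate $\ph$, $\ph'$, and $\rho$ at $\zeta+Z$. From \eqref{harnack} and $\ph\le C\rho$ we obtain
$$\hat V^\pm-\ph=\ph'D_1\pm q(\rho+K\tau\ph')+\big\{O\big((\nu+q)qe^{\eps_0\tau}\big)+\Ot(q/t)e^{\eps_0\tau}+\Ot(t^{-2})\big\}\rho$$
and $|\hat V^\pm-\ph|\le\Ot(1/t)\ph+O(qe^{\eps_0\tau})\rho$.

The error in linearizing $F$ at $\ph$ is $O(|\hat V^\pm-\ph|^{1+\gamma})$. Now $\rho^{1+\gamma}\le\rho\,e^{-\gamma z/2}$, and this last weight satisfies \eqref{ratio} because $\sigma+\gamma/2\le1/2$. By \eqref{moment}, and since $qe^{-\zeta/2}\le\delta$, the expectation of the error is at most $\{\Ot(t^{-1-\gamma})+O(\delta^\gamma q)\}\rho(\zeta)$.

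The term $\ph'D_1$ contributes $\Ot(t^{-2})\rho(\zeta)$. Indeed, $\E\ph(\zeta+Z)\le C\ph(\zeta)$ by \eqref{fronteq}, and $(1+|\zeta|)\ph(\zeta)\le C\rho(\zeta)$. Altogether,
$$\pm(V^\pm-\K F(V^\pm))\ge\big\{q\big(2\mu-O(\nu+q+\delta^\gamma)-\Ot(1/t)\big)-\Ot(t^{-1-\gamma})\big\}\rho(\zeta).$$
Choose $\nu$ and $\delta$ small, then $\eps_1$ small, and finally $t$ large. Since $q\ge t^{-1-\gamma/2}$, we obtain (B1). Conditions (B2) and (B3) are clear.
\end{proof}

\subsection{Indices $1$ and $3$}
Here $F'(0)=(M+1)/M$. We begin with the corrector. Let $\rho_1=e^{-z/2}$ for $z\le0$ and $\rho_1=e^{-z}(1+z)^{j-1/2}$ for $z\ge0$.

\begin{lem}\label{corrector}
There are $z_0,K,\mu>0$ such that
$$Y(z)=\min(e^{-z/2},e^{-3z/2})-Ke^{-z}(z-z_0)_+^{j+3/2}$$
satisfies $\LL Y\ge\mu\rho_1$ in $\R$.
\end{lem}

\begin{proof}
Let $\Xi=(z-z_0)_+^{j+3/2}$. Then
$$e^z\LL(-e^{-z}\Xi)=\Et\Big[\Big(\frac{F'(\ph)}{F'(0)}\,\Xi\Big)(z+Z)\Big]-\Xi(z).$$
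For $z\le z_0$ this is strictly positive, because $\Xi(z)=0$ and $Z$ has a positive density.

Let $z\ge z_0$. Since $\Xi$ is convex and $Z$ is symmetric under $\Et$, the second differences with $1\le|Z|\le2$ give
$$\Et\,\Xi(z+Z)-\Xi(z)\ge c_1(1+z-z_0)^{j-1/2}.$$
Since $|F'(\ph)-F'(0)|\le Ce^{-\gamma z/2}$, the quotient changes this quantity by at most $Ce^{-\gamma z/2}(1+z-z_0)^{j+3/2}$. The constants $c_1>0$ and $C$ do not depend on $z_0$. For large $z_0$ the change is less than half of the lower bound.

Thus $\LL(-e^{-z}\Xi)$ is positive, and on each half-line $[-L,\infty)$ it exceeds a positive multiple of $\rho_1$. Let $\rho_0$ be the first term in $Y$. Then $|\LL\rho_0|\le C\rho_0\le C\rho_1$, and $\LL\rho_0/\rho_0$ has a positive limit at $-\infty$, as in Proposition~\ref{bar0}. It suffices to take $K$ large.
\end{proof}

On radial functions in $\R^d$ consider the Fokker--Planck operator
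$$\A=\partial_{\eta\eta}+\frac{d-1}\eta\partial_\eta+\frac\eta2\partial_\eta+\frac d2 .$$
It annihilates $e^{-\eta^2/4}$. For $w=z^j\Theta(z/\sqrt t,t)$ one has
\begin{equation}\label{FP}
w_t-w_{zz}-\frac d{2t}w=\frac{z^j}t\,(t\partial_t-\A)\Theta .
\end{equation}

We call $\Theta_0(\eta,\omega)\ge0$ \emph{admissible} if it is a smooth family of radial Schwartz functions in $\R^d$, indexed by $\omega\in S^{n-1}$, with $\Theta_0(0,\omega)>0$. For $t\ge T$ let
$$\Theta=e^{\log(t/T)\A}\Theta_0 .$$
On the Fourier side, $e^{s\A}$ maps $\psi(k)$ to $\psi(e^{-s/2}k)e^{-(1-e^{-s})|k|^2}$. Hence $\Theta$ and its derivatives in $\log t$ and $\omega$ are bounded in the Schwartz class, and $\inf\Theta(0,\omega,t)>0$, independently of $T$. As $t\to\infty$,
\begin{equation}\label{mass}
\Theta\to\mathcal M[\Theta_0](\omega)\,e^{-\eta^2/4}\ \text{ uniformly},\qquad\mathcal M[\Theta_0]:=(4\pi)^{-d/2}\int_{\R^d}\Theta_0 .
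\end{equation}

Let $P=(1+\eta^2)^{-N/2}$. At infinity, $-\A P/P\to(N-d)/2\ge(n+2)/2$. For large $K'$, the function $\Psi=P-K'e^{-\eta^2/4}$ therefore satisfies
\begin{equation}\label{Psi}
\big(-\tfrac1{10}-\A\big)\Psi\ge\tfrac{n+1}2P .
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ in $[0,2]$ and to $0$ in $[3,\infty)$. Given $\Lambda\ge1$, define for $t\ge T$
\begin{equation}\label{V13}
\begin{gathered}
\eta=z_+/\sqrt t,\qquad\Theta^\pm=\Theta\pm\Lambda t^{-1/10}\Psi,\qquad\xi=\log\Theta^\pm(0,\omega,t),\\
q=\Lambda t^{-9/10},\qquad V^\pm=\ph(\zeta)\,e^{-\xi}\,\Theta^\pm(\eta,\omega,t)\pm q\,Y(\zeta)\chi(\eta).
\end{gathered}
\end{equation}
Set $V^\pm=0$ for $t<T$. For large $T$, the shift $\xi$ is well defined and $V^\pm$ is tempered, with constants independent of $T$. The formula in (B2) holds wherever $z\le0$ and $\zeta\le0$. On each half-line $z\ge-L$ we have $|Y|\le C(1+z_+)^{3/2}\ph$, and hence
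\begin{equation}\label{form}
V^\pm=e^{-z}\Phi(\zeta)\big\{\Theta^\pm+O(t^{-3/20})\chi(\eta)\big\}.
\end{equation}

\begin{propo}\label{bar13}
Let $d=1$ or $d=3$, let $\Theta_0$ be admissible, and let $\Lambda\ge1$. For all large $T$, the functions \eqref{V13} are barriers after time $T+\sqrt T$, with gain $t^{-2}\rho(z)$. As $t\to\infty$, both converge to $\ph(z-\log\mathcal M[\Theta_0](\omega))$, locally uniformly in $z$ and uniformly in $\omega$.
\end{propo}

\begin{proof}
The last claim follows from \eqref{mass}, and only (B1) needs a proof. Let $t>T+\sqrt T$, so that $\hat t\ge T$ on $\G$. All constants below are independent of $T$.

\smallskip
\emph{Step 1. The region $\zeta\ge\zeta_*$, $z\le\ell^2$.} Here $\hat z\le2\ell^2$ on $\G$. Since $\Theta^\pm$ is even in $\eta$, we have $e^{-\xi}\Theta^\pm=1+\Ot(1/t)$ and $\chi=1$ at both points. Since $|\nabla_\omega\xi|+t|\xi_t|\le C$, \eqref{expand} gives $\hat\zeta=\zeta+Z+\Ot(1/t)$. Therefore
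$$\hat V^\pm=(\ph\pm qY)(\zeta+Z)+\Ot(1/t)\,\rho_1(\zeta+Z),$$
and the same formula with $Z=0$ holds for $V^\pm$.

We have $|Y|^{1+\gamma}\le C\rho_1e^{-\gamma z/2}$. The weights $\rho_1$, $\rho_1e^{-\gamma z/2}$, and $(1+z_+)^2\rho_1$ satisfy \eqref{ratio}, and the last one dominates $\ph$ and $|Y|$. Linearizing $F$ and using $qe^{-\zeta/2}\le\delta$, we get
$$\pm(V^\pm-\K F(V^\pm))\ge q\LL Y(\zeta)-\big\{C\delta^\gamma q+\Ot(1/t)\big\}\rho_1(\zeta).$$
Here $C$ depends only on the front. Fix $\delta$ with $C\delta^\gamma\le\mu/2$. By Lemma~\ref{corrector}, the right-hand side is at least $\mu q\rho_1(\zeta)/4\ge t^{-2}\rho(z)$.

\smallskip
\emph{Step 2. The region $z\ge\ell^2$: the main term.} Here $\hat z\ge\ell^2/2$ on $\G$. Up to negligible errors, we may replace $F(s)$ by $F'(0)s$ and $\Phi(\zeta)$ by $A\zeta^j$. The two terms of $V^\pm$ can then be treated separately.

Put $\Omega=t^{j/2}(1+\eta)^{j-N}$ and $\bar\tau=\Et\tau$. Suppose that $w(z,\omega,t)$ satisfies
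\begin{equation}\label{symbol}
|\partial_z^a\partial_t^b\nabla_\omega^kw|\le Ct^{-a/2-b}\,\Omega\qquad\text{for }a+b+k\le3 .
\end{equation}
By \eqref{expand} and Taylor's formula, on $\G$,
$$e^{-D}\hat w=w-Dw+Zw_z+\tfrac12Z^2w_{zz}-\tau w_t+\nabla_\omega w\cdot B^\perp/r+\Ot(t^{-3/2})\Omega .$$
We use $\Et Z=0$, $\Et Z^2=2\bar\tau$, and \eqref{mean}. They give
\begin{equation}\label{outer}
\begin{split}
w-F'(0)e^z\,\E[e^{-\hat z}\hat w;\G]&=w-\Et[e^{-D}\hat w;\G]\\
&=\bar\tau\Big(w_t-w_{zz}-\frac{d/2+\beta}t\,w\Big)+\Ot(t^{-3/2})\Omega .
\end{split}
\end{equation}

The main term is $e^{-z}w$ with $w=A(z-\xi)^j\Theta^\pm$, and this $w$ satisfies \eqref{symbol}. If $j=1$, its part $-A\xi\Theta^\pm$ contributes only to the error in \eqref{outer}. The same is true of $\beta z^j\Theta/t$, by \eqref{mean} and the rapid decay of $\Theta$. In the present region $0\le\beta\le(n-1)/2$, and so $\beta\Psi\le(n-1)P/2$. By \eqref{FP} and \eqref{Psi}, the contribution of the main term to $\pm e^z(V^\pm-\K F(V^\pm))$ is at least
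\begin{equation}\label{gain}
A\bar\tau\Lambda\,t^{-11/10}z^jP(\eta)-\Ot(t^{-3/2})\Omega .
\end{equation}

\smallskip
\emph{Step 3. The region $z\ge\ell^2$: the corrector.} If $\eta\le1$, the cutoff equals $1$ at both points. Up to a negligible error, the corrector contributes
$$qe^z\LL Y(\zeta)+\Ot(q/t)\,z^{j+3/2}\ \ge\ c_1t^{-9/10}z^{j-1/2}-\Ot(t^{-23/20})z^j$$
with $c_1>0$. For $1\le z\le\sqrt t$, the positive term absorbs the error in \eqref{gain}, which is $\Ot(t^{(j-3)/2})$. The negative term is absorbed by the positive term of \eqref{gain}.

If $1\le\eta\le4$, the first term of $Y$ is negligible. The rest of $qe^zY\chi$ satisfies \eqref{symbol} with an extra factor $t^{-3/20}$. By \eqref{outer} it contributes $O(t^{-23/20})\Omega$. If $\eta\ge4$, it contributes nothing. For $\eta\ge1$ we have $\Omega\le Cz^jP$, and so the positive term of \eqref{gain} absorbs all errors.

In all cases half of that positive term remains. Since $\eta\le z$, it exceeds a constant times $t^{-11/10}e^z\rho(z)$. This proves (B1).
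\end{proof}

\subsection{Trapping the solution}
We fix one pair of barriers $V_0^\pm$. If $d=0$, take $S=0$ and $\eps=0$ in \eqref{V0}. If $d=1,3$, take $\Theta_0=e^{-\eta^2/4}$, $\Lambda=1$, and $T$ large in \eqref{V13}. After some time $T'$, they have gain at least $t^{-2}\rho(z)$.

We have $V_0^+\ge0$. For $t\le T'$, the function $V_0^-$ has supremum less than $1$ and is positive only on a bounded set. These facts follow from $\ph=o(\rho)$ if $d=0$, and from \eqref{form} if $d=1,3$.

\begin{lem}\label{trap}
If the initial time $t_0$ is large enough, then $u\le V_0^+$. If $v$ invades, then $u(y,t+t_1)\ge V_0^-(y,t)$ for some $t_1>0$ and all $y,t$.
\end{lem}

\begin{proof}
By \eqref{volterra} with $\lambda=1/2$ and $\lambda=3/2$, we have $u^0\le Ct^{2\kappa}e^{-3t/4}\rho(z)$, with $C$ independent of $t_0\ge1$. For $t\le t_0$ we have $u=0\le V_0^+$. Thus Lemma~\ref{compare}(a) applies after time $t_0$.

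If $v$ invades and $t_1$ is large, the second inequality holds for $t\le T'$. Lemma~\ref{compare}(b) extends it to all times.
\end{proof}

A translation of time only adds a constant to $s_\infty$. We therefore fix $t_0$ as in the lemma. In particular $u$ is tempered, and $u\le Ce^{-z/2}$ at all times.

\section{Convergence on the boundary}\label{conv}

\begin{propo}\label{boundary}
If $v$ invades, there is a continuous function $s_\infty$ such that
$$u((R(t)+z)\omega,t)\to\ph(z-s_\infty(\omega))\qquad\text{as }t\to\infty,$$
locally uniformly in $z$ and uniformly in $\omega$.
\end{propo}

In each case we first identify a limit along one sequence of times. We then restart the barriers from those times.

\subsection{Index $0$}
The next lemma adapts a sliding argument of Berestycki and Hamel \cite{BH}.

\begin{lem}\label{liouville}
Let $d=0$. Let $w$ be uniformly continuous in $\R^2$ and nonincreasing in $z$, with
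$$w(z,t)=\E F(w(z+Z,t-\tau)),\qquad\ph(z+C)\le w(z,t)\le\ph(z-C).$$
Then $w=\ph(z-s)$ for a constant $s$.
\end{lem}

\begin{proof}
Given two such functions $w_1,w_2$, let $s^*$ be the least $s$ for which $w_1(z,t)\le w_2(z-s,t)$ in $\R^2$. Choose $b$ with $\max(F'(0),F'(1))<b<(M+1)/M$. Choose $L$ such that $F'\le b$ between $w_1(z,t)$ and $w_2(z-s,t)$ whenever $|z|\ge L$ and $|s-s^*|\le1$.

Suppose that $w_2(z-s^*,t)-w_1(z,t)$ has positive infimum on $[-L,L]\times\R$. Then, for some $s<s^*$ close to $s^*$, the function $\psi=(w_1(z,t)-w_2(z-s,t))_+$ vanishes for $|z|\le L$. Hence $\psi\le b\,\E\psi(z+Z,t-\tau)$. Since $e^z\psi$ is bounded and $b\,\E e^{-Z}<1$, we get $\psi\equiv0$. This contradicts the definition of $s^*$.

The infimum is therefore zero. After translations in time, we obtain limits with $\bar w_1(z,t)\le\bar w_2(z-s^*,t)$ and with equality at some point $(z_*,0)$. Now $F$ is strictly increasing and $(Z,\tau)$ has a positive density. Thus equality holds for all $z$ and all $t\le0$.

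Apply this to $w$ and a translate of $w$ in time, in either order. Iterating the resulting equality backwards in time contradicts the bounds on $w$, unless $s^*=0$. So $w$ does not depend on $t$. Finally, apply it to $w_1=w$ and $w_2=\ph$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{boundary}} for $d=0$]
By Lemma~\ref{trap}, $u\le C\rho(z)$ at all times and, for large $t$,
\begin{equation}\label{trap0}
\ph(z+C)-Ct^{-1}\rho(z)\le u\le\ph(z-C)+Ct^{-1}\rho(z).
\end{equation}
The functions $u((R(T+t)+z)\omega,T+t)$ are equicontinuous in $(z,t)$ as $T\to\infty$. By \eqref{angle}, they are also equicontinuous in $\omega$. Along some $T_k\to\infty$ they converge locally uniformly. By dominated convergence in \eqref{volterra}, the limit satisfies the hypotheses of Lemma~\ref{liouville} for each $\omega$. It therefore equals $\ph(z-s_\infty(\omega))$, with $s_\infty$ continuous.

Since $\ph=o(\rho)$ at both ends, \eqref{trap0} shows that, for every $L$,
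\begin{equation}\label{window}
\sup_{y\neq0,\ T_k-L\le t\le T_k}\frac{|u-\ph(z-s_\infty(\omega))|}{\rho(z)}\longrightarrow0 .
\end{equation}

Fix $\eps\in(0,\eps_1]$ and smooth functions $S^\pm$ with
$$3K\eps/\nu\le\pm(S^\pm-s_\infty)\le4K\eps/\nu .$$
Let $V^\pm$ be given by \eqref{V0} with $S=S^\pm$ and $T=T_k$. For fixed $L$ and large $k$, we have $\pm(\xi-s_\infty)\ge0$ and $q\ge\eps e^{-\nu L}$ in $[T_k-L,T_k]$. By \eqref{window}, $V^-\le u\le V^+$ in this interval.

At earlier times, $(u-V^+)_+$ and $(V^--u)_+$ are at most $C\rho(z)$. By \eqref{memory}, the terms containing $\K$ in Lemma~\ref{compare}, with $T'=T_k$, are at most $Ce^{-\eps_0(t-T_k+L)}\rho(z)$. If $L=L(\eps)$ is large, this is less than $\mu\eps e^{-\nu(t-T_k)}\rho(\zeta)$. The other part of the gain absorbs $u^0$.

Thus, for one large $k$, we have $V^-\le u\le V^+$ for all $t>T_k$. Since $V^\pm\to\ph(z-S^\pm)$, it remains to let $t\to\infty$ and then $\eps\to0$.
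\end{proof}

\subsection{Indices $1$ and $3$}
\begin{proof}[Proof of Proposition~{\rm\ref{boundary}} for $d=1,3$]
For $z=\eta\sqrt t>0$ define
$$\Theta_u(\eta,\omega,t)=\frac{u}{Az^je^{-z}} .$$

\emph{Step 1. Bounds.} By \eqref{Phi}, on each half-line $z\ge-L$ the quotient $\ph(z+s)/\ph(z)$ stays away from $1$ for fixed $s>0$. It also tends to $0$ uniformly as $s\to\infty$. A translation of time by $t_1$ changes $z$ by $2t_1+o(1)$. Hence Lemma~\ref{trap} and \eqref{form} give $C_0\ge2t_1+1$ such that, for large $t$ and $z\le\sqrt t$,
\begin{equation}\label{trapin}
\ph(z+C_0)-E_0\le u\le\ph(z-C_0)+E_0,\qquad E_0=C_0t^{-9/10}e^{-z/2}1_{\{z\le0\}}.
\end{equation}
They also give, for each $\eta_0>0$ and large $t$,
\begin{equation}\label{trapout}
\Theta_u\le2\big(e^{-\eta^2/4}+t^{-1/10}P\big)\qquad\text{for }\eta\ge\eta_0 .
\end{equation}
Finally, $\Theta_u\ge e^{-2t_1}e^{-\eta^2/4}-o(1)$ locally uniformly in $\eta>0$.

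\smallskip
\emph{Step 2. Compactness at the diffusive scale.} We use \eqref{duhamel} with $a=-1$. The formula for $G_a$ shows that
$$G_{-1}(0,s)=2e^s+k_1(s),$$
and that $G_{-1}(x,s)=2e^{s-x}+O(1)$ for bounded $x$ and large $s$. Let $m$ be the part of \eqref{duhamel} produced by the terms $2e^{s-x}$. It solves
$$m_t-\Delta_ym-m=2(f(u)-u).$$
Since $u\le Ct^Ce^{-z}$, we have $|f(u)-u|\le Ct^Ce^{-(1+\gamma)(|y|-2t)}$. By \eqref{laplace} with $M=1$, the convolution with $k_1(s)e^{s\Delta_y}$ preserves this bound. Using also the last inequality in \eqref{volterra}, we get
\begin{equation}\label{um}
|u-m|\le Ct^Ce^{-(1+\gamma)(|y|-2t)} .
\end{equation}

Fix $\omega$, and let $\eta$ lie in a compact subset of $(0,\infty)$. Consider
$$H(X,t)=T^{-j/2}e^{X\cdot\omega}\,m\big((R(T)+2(t-T))\omega+X,\,t\big)$$
in the cylinder $|X-\eta\sqrt T\omega|\le\eta\sqrt T/2$, $T/2\le t\le2T$. There $z=X\cdot\omega+O(1)$. By \eqref{trapout} and \eqref{um}, for large $T$ we have $|H|\le C$ and $|H_t-\Delta_XH|\le e^{-c_1\sqrt T}$, with $c_1>0$. Interior estimates show that $H$ is uniformly H\"older continuous in the variables $(X/\sqrt T,t/T)$ near $(\eta\omega,1)$.

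For $X=\eta'\sqrt T\omega$ and $T\le t\le T+\sqrt T$, we have $z=X\cdot\omega+o(1)$. At such points $H=A\eta'^j\Theta_u+o(1)$. Thus $\Theta_u$ is asymptotically equicontinuous in $\eta$, and its oscillation over this time interval tends to $0$. By \eqref{angle},
$$\Theta_u(\eta,\omega',t)\le e^{2r_0|\omega-\omega'|}\Theta_u(\eta,\omega,t)+o(1),$$
which gives asymptotic equicontinuity in $\omega$.

By the Arzel\`a--Ascoli theorem, there are $T_k\to\infty$ and a continuous $\Theta_*(\eta,\omega)$ such that
\begin{equation}\label{limit}
\Theta_u\to\Theta_*\qquad\text{for }t\in I_k:=[T_k,T_k+\sqrt{T_k}],
\end{equation}
uniformly in $t\in I_k$ and $\omega$, and locally uniformly in $\eta>0$. By Step 1,
$$e^{-2t_1}e^{-\eta^2/4}\le\Theta_*\le2e^{-\eta^2/4}.$$
We define $s_\infty=\log\mathcal M[\Theta_*]$, a continuous function.

\smallskip
\emph{Step 3. Restarting the barriers.} Given $\eps>0$, these bounds allow us to choose admissible $\Theta_0^\pm$ and numbers $0<\eta_0<1$ and $\eta_1>3$ such that:
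\begin{itemize}
\item $\Theta_0^-<\Theta_*<\Theta_0^+$ for $\eta>0$, and $\mathcal M[\Theta_0^+]-\mathcal M[\Theta_0^-]\le\eps$;
\item $\Theta_0^\pm=e^{\pm(C_0+1)}$ for $\eta\le\eta_0$;
\item $\Theta_0^-=0$, $\Theta_0^+=3e^{-\eta^2/4}$, and $\Psi\ge P/2$ for $\eta\ge\eta_1$.
\end{itemize}
The second condition costs little mass when $\eta_0$ is small. It makes any further information on $u$ near the front unnecessary.

Let $V^+$ be the upper barrier \eqref{V13} built from $\Theta_0^+$, and $V^-$ the lower barrier built from $\Theta_0^-$. For both take $T=T_k$ and $\Lambda=9C_0e^{C_0}$. For $t\in I_k$,
$$\Theta^\pm=\Theta_0^\pm\pm\Lambda t^{-1/10}\Psi+O(t^{-1/2})P,\qquad\xi=\pm(C_0+1)+o(1).$$
We claim that $V^-\le u\le V^+$ for $t\in I_k$ and large $k$. There are four regions.

If $z\le-C_0-2$, then $V^\pm=\ph(\zeta)\pm\Lambda t^{-9/10}e^{-\zeta/2}$. The claim follows from \eqref{trapin} and the choice of $\Lambda$.

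If $-C_0-2\le z\le\eta_0\sqrt t$, then $V^\pm=(1+o(1))\,\ph(z\mp(C_0+1))$ by \eqref{form}. Here $E_0=o(\ph)$. The claim follows from \eqref{trapin} and the first observation in Step 1.

If $\eta_0\le\eta\le\eta_1$, then $V^\pm/(Az^je^{-z})\to\Theta_0^\pm$, and we use \eqref{limit}.

If $\eta\ge\eta_1$, then $V^-<0$ and $V^+\ge(3-o(1))Az^je^{-z}(e^{-\eta^2/4}+t^{-1/10}P)$. We use \eqref{trapout}. The claim is proved.

Now apply Lemma~\ref{compare} with $T'=T_k+\sqrt{T_k}$. For $t<T_k$ we have $V^-=0\le u$, so part (b) applies. In part (a), the term containing $\K$ only involves $\tau>t-T_k\ge\ell$. Since $u$ is tempered, this term is negligible by \eqref{memory}, and so is $u^0$.

Thus, for one large $k$, we have $V^-\le u\le V^+$ for all later times. By Proposition~\ref{bar13}, the barriers converge to $\ph(z-\log\mathcal M[\Theta_0^\pm])$. Both masses are within $\eps$ of $\mathcal M[\Theta_*]\ge e^{-2t_1}$. We let $t\to\infty$ and then $\eps\to0$.
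\end{proof}

\section{Proof of Theorem \ref{Main} and of Proposition \ref{unstable}}\label{final}

\begin{proof}[Proof of Theorem~{\rm\ref{Main}}]
Proposition~\ref{exist} provides a steep front. We take any steep front and normalize its speed to $c=2$.

\medskip
\emph{Part {\rm(ii)}.} Passing to the limit in \eqref{angle} gives $s_\infty(\omega')\le s_\infty(\omega)+2r_0|\omega-\omega'|$. Hence $s_\infty$ is Lipschitz. The trace $u$ is nonincreasing in $r\ge r_0$, and it tends to $1$ for $r\le r_0$. Therefore Proposition~\ref{boundary} improves to
\begin{equation}\label{unif}
\sup_{y\ne0}|u(y,t)-\ph(z-s_\infty(\omega))|\to0 .
\end{equation}

Consider any sequence $(x_k,y_k,t_k)$ with $t_k\to\infty$, and let $z_k,\omega_k$ be its coordinates. The pair $(\tau_x,W_{\tau_x})$ has the law of $(x^2\tau_1,xW_{\tau_1})$. By \eqref{bulk} and \eqref{fronteq}, the difference in \eqref{main} at the $k$-th point equals $\E(a_k-b_k)+o(1)$, where
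\begin{align*}
a_k&=u(y_k+x_kW_{\tau_1},\,t_k-x_k^2\tau_1),\\
b_k&=\ph(z_k-s_\infty(\omega_k)+x_kW_{\tau_1}\cdot\omega_k+2x_k^2\tau_1).
\end{align*}
It suffices to show that $a_k-b_k\to0$ almost surely along a subsequence. If $x_k$ and $z_k$ are bounded, this follows from \eqref{unif} and \eqref{expand}. If $x_k$ is bounded and $z_k\to\pm\infty$, it follows from \eqref{unif} and \eqref{crude}.

In the remaining case we may assume that $x_k\to\infty$ and $-z_k/(2x_k^2)\to l\in[-\infty,\infty]$. Let $\hat z,\hat t$ be the coordinates of the point at which $a_k$ is evaluated.

On $\{\tau_1<l\}$ we have $b_k\to1$. Since $t_k\ge-z_k/2$, we have $\hat t\to\infty$, and \eqref{crude} gives $\hat z\to-\infty$. Hence $a_k\to1$ by \eqref{unif}.

On $\{\tau_1>l\}$ we have $b_k\to0$. If $\hat t\le t_0$, then $a_k=0$. Along the other indices, \eqref{crude} gives $\hat z\to+\infty$, and $a_k\le Ce^{-\hat z/2}\to0$.

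Since $\PP(\tau_1=l)=0$, \eqref{main} is proved for $c=2$. Undoing the scaling turns $R(t)$ into $ct-\frac{n-1+d}c\log t$ plus a constant.

\medskip
\emph{Part {\rm(iii)}.} By comparison, it suffices to treat $v_0=\theta1_{B_L^+}$, given at $t=0$. By reflection, $u$ is radial and nonincreasing in $r\ge0$. Thus Lemma~\ref{compare}(b) is available with $r_0=0$, whatever $L$ is.

As $L\to\infty$, $u$ converges, locally uniformly for $t>0$, to the trace $u_\theta(t)$ of the solution with constant datum $\theta$. That datum is a subsolution, so $u_\theta$ is nondecreasing. Since $u_\theta=\K F(u_\theta)+\theta\,\PP(\tau>t)$, its limit is a zero of $f$ in $[\theta,1]$. Hence the limit is $1$.

We may therefore choose $t_1$, and then $L$, such that $u(y,t+t_1)\ge V_0^-(y,t)$ for $t\le T'$. By Lemma~\ref{compare}(b) this holds at all times. Since $V_0^-\to\ph(z)$ and $u$ is radially nonincreasing, $v$ invades.

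Now let $f$ be monostable with $f'(0)>0$. Let $\psi>0$ be the first Steklov eigenfunction of $B_L^+$ that vanishes on the spherical part of the boundary. Its eigenvalue is $O(1/L)$. For large $L$ and all $\eps\le\eps_2$, with $\eps_2$ small, $\eps\psi$ extended by zero is a strict stationary subsolution. At a positive time a nonzero solution lies above some $\eps\psi$. The solution starting from $\eps\psi$ increases to a steady state $0<w\le1$.

For each translate of $\psi$ in $y$, raise its coefficient from $0$ to $\eps_2$. By the strong maximum principle it stays below $w$. Hence $w\ge\theta$ on the boundary for some $\theta\in(0,1)$. Being bounded and harmonic, $w\ge\theta$ everywhere. Since $u_\theta\to1$, we conclude that $w\equiv1$, and $v$ invades.

\medskip
\emph{Part {\rm(i)}.} Let $(c',U')$ be any front. By \eqref{fronteq}, $U'\to1$ as $z\to-\infty$, locally uniformly in $x$. So a translate of $U'(x,y_1)$ lies above an invading datum from part (iii). The comparison principle and \eqref{main} give $c'\ge c$.

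If $U'$ is also steep, then \eqref{main} holds for the same solution with both fronts. Hence $c'=c$, the indices agree, and $U'$ is a translate of $U$. If $f'(0)\le0$, then $d=0$ by Definition~\ref{steep}. The other two assertions are Propositions~\ref{exist} and~\ref{example}.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{unstable}}]
Extend the trace by $u=\ph(y-ct)$ for $t\le0$. Apply \eqref{duhamel} to $v$ and to the traveling front, subtract, and use \eqref{fronteq}. This gives
$$u=\K F(u)+\theta\,\PP(\tau>t)\qquad\text{for }t>0 .$$
Here $\PP(\tau>t)\ge c_1(1+t)^{-1/2}$ for some $c_1>0$.

Let $\xi(t)=b\theta(\sqrt{1+t_+}-1)$, $\zeta=y-ct-\xi(t)$, and $V=\ph(\zeta)$. For $t>0$ we have $0\le\xi(t)-\xi(t-\tau)\le b\theta\tau(1+t)^{-1/2}$. Hence, by \eqref{fronteq},
$$V-\K F(V)\le2\int_0^{b\theta/\sqrt{1+t}}\E\big[\tau\,|\ph'|(\zeta+B+(c+a)\tau)\big]\,da .$$
The expectation is bounded uniformly in $\zeta$ and $a\ge0$. Indeed, $sk_M(s)$ is bounded, $\int|\ph'|=1$, and
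$$\int_0^\infty(4\pi s)^{-1/2}e^{-(w-(c+a)s)^2/4s}\,ds\le\frac1c\qquad\text{for all }w\in\R .$$
For small $b$ we obtain $V\le\K F(V)+\theta\,\PP(\tau>t)$. Since $V=u$ for $t\le0$, the induction in the proof of Lemma~\ref{compare} gives $V\le u$.
\end{proof}

\end{document}
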